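\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{discussion*}{Discussion}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\un}[1]{\mathbf{1}\{#1\}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vc}{\mathcal{V}_{\mathcal{G}}}
\newcommand{\R}{\mathcal{R}_\alpha}
\newcommand{\hR}{\widehat{\mathcal{R}}_\alpha}
\newcommand{\RCV}{\widehat{\mathcal{R}}_{\mathrm{CV},\alpha}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\av}[1]{\langle #1\rangle}

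\title{A Short Proof of the Cross-validation Bounds\\ on Extreme Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aghbalou, Bertail, Portier and Sabourin bounded the error of cross-validation
(CV) for empirical risk minimization on a region of small probability. We give a
short proof of their exponential bound, for every balanced CV scheme and in a
slightly stronger form. The error is dominated pointwise by one function of the
extreme observations, which accounts at once for validation, training and the
random threshold. One elementary Chernoff bound for this function completes the
proof. The only result quoted is the classical Vapnik--Chervonenkis bound in
expectation. The same estimates give a first-moment bound which implies their
polynomial bound for leave-$p$-out. They also cover thresholds recomputed in each
fold, a case that had been left open.

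\medskip\noindent
{\bf Keywords:} Cross-validation, rare events, empirical risk minimization,
bounded differences.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cross-validation (CV) estimates the risk of a learning algorithm by training and
testing it on several splits of one sample. In Extreme Value Analysis the
algorithm often uses only a small fraction $\alpha$ of the $n$ observations, those
with the largest covariates, and its risk is measured conditionally on the
covariate being large \citep{jalalzai2018}. A useful guarantee must then scale
with the effective sample size $n\alpha$. It must also cope with two kinds of
dependence: the splits reuse the same data, and they share a threshold estimated
from the whole sample.

\paragraph{Purpose of this work.}
\citet{abps} obtained such guarantees for Empirical Risk Minimization (ERM) over
a class of Vapnik--Chervonenkis (VC) dimension $\vc$. Let $n_V$ and $n_T$ be the
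sizes of the validation and training sets. Their main result, Theorem~3.1, states
that with probability $1-15\delta$ the CV error is at most
\begin{equation}\label{eq:old-exp}
M\sqrt{\vc}\Big(\frac{1}{\sqrt{n_V\alpha}}+\frac{4}{\sqrt{n_T\alpha}}\Big)
+\frac{5}{n_T\alpha}+\frac{20\log(1/\delta)}{3n\alpha}
+20\sqrt{\frac{2\log(1/\delta)}{n\alpha}} .
\end{equation}
For small validation sets their Theorem~4.1 gives, with probability $1-17\delta$,
the bound
\begin{equation}\label{eq:old-pol}
\frac{9M\sqrt{\vc}}{\sqrt{n_T\alpha}}+\frac{9}{n_T\alpha}
+\frac{5M\sqrt{\vc}+M_5}{\delta\sqrt{n_T\alpha}} .
\end{equation}
Here $M$ and $M_5$ are universal constants. Our aim is a simpler proof of both
statements. In particular we keep the two delicate features of
\eqref{eq:old-exp}: it has no logarithmic factor in $n$, and $\log(1/\delta)$ is
divided by $n\alpha$, not by $n_V\alpha$.

\paragraph{Related works on cross-validation and rare events.}
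For $\alpha=1$, bounds of this type were proved by \citet{kearns1999} for
leave-one-out and by \citet{cornec2010} for symmetric schemes. As in
\citet{cornec2010} and \citet{abps}, we compare the trained predictors through
the minimal risk in the class. For the polynomial bound we also use the
observation of Kearns and Ron that CV is never smaller than the training error,
so that a Markov argument applies.

Uniform deviations on a rare region were studied by \citet{goix2015}, who combined
the Bernstein-type inequality of \citet[Theorem~3.8]{mcdiarmid1998} with
conditioning on the number of extremes. The form of conditioning used below is
that of \citet[Section~4]{lhaut2022}, and the comparison of empirical and true
thresholds is that of \citet{jalalzai2018}. Our concentration tool,
Proposition~\ref{prop:conc}, is not new either. Up to constants it is a special
case of McDiarmid's inequality; see also \citet{alon1997} and
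\citet[Corollary~6 and Remark~8]{warnke2016}. We prove it directly in a few lines.

The bounds of \citet{abps} are reviewed by \citet{clemencon2025} and
\citet{engelke2026}. We know of no proof other than the original one. That proof
splits the error into a threshold term, a validation term and a bias term, and
then splits the bias twice more. Each piece receives its own tail bound, from
Bernstein's inequality or from McDiarmid's after a computation of conditional
variances. Expectations are treated by symmetrization, and a union bound collects
the pieces.

\paragraph{Contributions.}
\emph{(i)} We prove \eqref{eq:old-exp} with a single tail estimate. Three
observations make this possible. Once the constant function $1$ is added to the
class of costs, the threshold error is an ordinary uniform deviation. By balance,
a fold average of uniform deviations changes by at most $1/(n\alpha)$ when one
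extreme point is erased, so all the terms can be added before any concentration
is used. Finally, the CV error never exceeds $1$, so only the Gaussian range of
deviations matters and no Bernstein-type inequality is needed.

\emph{(ii)} We deduce \eqref{eq:old-pol} from a bound on the mean absolute error.
In doing so we repair a step of the original proof, which neglects the dependence
of the trained predictors on the validation data through the threshold.

\emph{(iii)} The proof of \emph{(i)} applies almost unchanged when each subsample
has its own threshold. \citet[Sections~2.1 and~7]{abps} left this case open.

\paragraph{Outline.}
Section~\ref{sec:framework} sets up the problem. The exponential and polynomial
bounds are proved in Sections~\ref{sec:exp} and~\ref{sec:pol}, and
Section~\ref{sec:disc} comments on the scope of the method.
Appendix~\ref{app:tools} contains the two generic tools.
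Appendix~\ref{app:lemmas} contains two lemmas needed only for the polynomial bound.

\section{Rare regions and cross-validation: framework}\label{sec:framework}

\subsection{The conditional risk and its CV estimate}

Let $Z_i=(X_i,Y_i)$, $i\in S_n=\{1,\dots,n\}$, be independent copies of
$Z=(X,Y)$. Fix $\alpha\in(0,1]$ with $k:=n\alpha\ge1$; we do not require $k$ to be
an integer. Let $t_\alpha$ be the $(1-\alpha)$-quantile of $\|X\|$, so that
$\PP(\|X\|\ge t_\alpha)=\alpha$, and let $Q$ be the law of $Z$ given
$\|X\|\ge t_\alpha$. For a class $\G$ of predictors and a cost $c$, set
\[
\R(g)=\int c(g,z)\,\mathrm{d}Q(z),\qquad \R^*=\inf_{g\in\G}\R(g).
\]
With $\|X_{(1)}\|\ge\dots\ge\|X_{(n)}\|$ the ordered norms, the indicators of true
and empirical exceedance are
\[
I_i=\un{\|X_i\|\ge t_\alpha},\qquad
\hI_i=\un{\|X_i\|>\|X_{(\lfloor k\rfloor)}\|}.
\]
The empirical risk on a nonempty set $S\subset S_n$ is
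\begin{equation}\label{eq:emp}
\hR(g,S)=\frac{1}{\alpha|S|}\sum_{i\in S}\hI_i\,c(g,Z_i).
\end{equation}
Let $V_1,\dots,V_K\subset S_n$ be fixed validation sets and $T_j=S_n\setminus V_j$
the training sets. We write $\av{a_j}=K^{-1}\sum_{j\le K}a_j$ for an average over
the splits. Given a learning rule $\Psi_\alpha$, put $\hat g=\Psi_\alpha(S_n)$ and
$g_j=\Psi_\alpha(T_j)$. The CV estimate and its error are
\[
\RCV=\av{\hR(g_j,V_j)},\qquad \Delta=\RCV-\R(\hat g).
\]

\subsection{Working assumptions}

The four assumptions are those of \citet{abps}.

\begin{assumption}[ERM]\label{as:erm}
$\Psi_\alpha(S)$ minimizes $\hR(\cdot,S)$ over $\G$.
\end{assumption}

\begin{assumption}[Balance]\label{as:bal}
Every $V_j$ has $n_V$ elements, $1\le n_V<n$, and $\av{\un{i\in V_j}}=n_V/n$ for
every $i$. We set $n_T=n-n_V$.
\end{assumption}

\begin{assumption}[VC class]\label{as:vc}
The subgraphs of the functions $c(g,\cdot)$, $g\in\G$, have finite VC dimension
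$\vc\ge1$.
\end{assumption}

\begin{assumption}[Bounded cost]\label{as:cost}
$0\le c\le1$.
\end{assumption}

Assumption~\ref{as:bal} holds for leave-$p$-out, and for $K$-fold when $K$
divides $n$.

\begin{remark}[Conventions]\label{rem:conv}
We make explicit three conventions that are tacit in the original paper.

(a) The law of $\|X\|$ has no atom, so that almost surely
$\sum_i\hI_i=\lfloor k\rfloor-1$. The original proof also relies on the absence of
ties, and the bounds fail without a condition of this kind. Indeed, let $k$ be an
integer and let $\|X\|$ take two values, the larger with probability $\alpha$.
With probability at least $1/2$ all the $\hI_i$ vanish, and then $\RCV=0$ whatever
the risk is.

(b) $\Psi_\alpha(S)$ is computed from $(Z_i)_{i\in S}$ and the threshold alone, by
a measurable rule that returns a minimizer for any value of the threshold. This
is used only in Section~\ref{sec:pol}.

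(c) The class of costs is pointwise measurable, so that the suprema below are
random variables.
\end{remark}

Assumption~\ref{as:bal} says that for $B_j=V_j$ and all real numbers
$a_1,\dots,a_n$,
\begin{equation}\label{eq:bal}
\Big\langle\frac{1}{\alpha|B_j|}\sum_{i\in B_j}a_i\Big\rangle
=\frac1k\sum_{i=1}^n a_i .
\end{equation}
Taking complements gives the same identity for $B_j=T_j$, and it is trivial for
$B_j=S_n$. In particular $0\le\RCV\le k^{-1}\sum_i\hI_i\le1$, whence
\begin{equation}\label{eq:one}
|\Delta|\le1 .
\end{equation}

\section{The exponential bound in rare regions}\label{sec:exp}

Throughout, $C$ is the universal constant of the classical VC inequality
(Proposition~\ref{prop:vc}), and we set $M=10C+30$ and $\kappa=C\sqrt{\vc}+1$.

\begin{theorem}[Exponential bound]\label{th:exp}
Let Assumptions~\ref{as:erm}--\ref{as:cost} hold and let $\delta\in(0,1)$. With
probability at least $1-\delta$,
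\[
\big|\RCV-\R(\hat g)\big|\le
M\sqrt{\vc}\Big(\frac{1}{\sqrt{n_V\alpha}}+\frac{1}{\sqrt{n_T\alpha}}\Big)
+12\sqrt{\frac{\log(1/\delta)}{n\alpha}} .
\]
\end{theorem}

\begin{proof}
Let $\mathcal F=\{c(g,\cdot):g\in\G\}\cup\{1\}$, write $Qf=\int f\,\mathrm dQ$, and
define
\[
\hD(S)=\sup_{g\in\G}\big|\hR(g,S)-\R(g)\big|,\qquad
D(S)=\sup_{f\in\mathcal F}\Big|\frac{1}{\alpha|S|}\sum_{i\in S}I_if(Z_i)-Qf\Big| .
\]

\emph{Step 1: a pointwise bound.}
A minimizer of a criterion that is uniformly within $\eta$ of $\R$ has risk at
most $\R^*+2\eta$. Thus
\begin{equation}\label{eq:erm}
\R^*\le\R(\Psi_\alpha(S))\le\R^*+2\hD(S).
\end{equation}
By \eqref{eq:bal} we have $\hR(g,S_n)=\av{\hR(g,T_j)}$, so
$\hD(S_n)\le\av{\hD(T_j)}$. Hence $\R(\hat g)$ and $\av{\R(g_j)}$ both lie between
$\R^*$ and $\R^*+2\av{\hD(T_j)}$, and
\[
|\Delta|\le\av{\hD(V_j)}+2\av{\hD(T_j)} .
\]
To pass from $\hD$ to $D$, let $U=k^{-1}\sum_i|\hI_i-I_i|$. The sets
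$\{i:\hI_i=1\}$ and $\{i:I_i=1\}$ are nested, and the first has
$\lfloor k\rfloor-1$ elements. Since $1\in\mathcal F$,
\begin{equation}\label{eq:U}
U=\frac1k\Big|\sum_{i}I_i-\lfloor k\rfloor+1\Big|\le D(S_n)+\frac2k .
\end{equation}
Since $0\le c\le1$, identity \eqref{eq:bal} with $a_i=|\hI_i-I_i|$ gives
\begin{equation}\label{eq:hatD}
\av{\hD(B_j)}\le\av{D(B_j)}+U\qquad\text{for }B_j=V_j\text{ and for }B_j=T_j .
\end{equation}
Altogether,
\begin{equation}\label{eq:F}
|\Delta|\le F+\frac6k,\qquad\text{where}\quad
F=\av{D(V_j)}+2\av{D(T_j)}+3D(S_n).
\end{equation}

\emph{Step 2: the mean of $F$.}
Let $N_S=\sum_{i\in S}I_i$, a binomial variable whose mean is $\alpha|S|$ and whose
variance is at most $\alpha|S|$. Centering each $f(Z_i)$ at $Qf$ gives
\[
\alpha|S|\,D(S)\le
\sup_{g\in\G}\Big|\sum_{i\in S}I_i\big(c(g,Z_i)-\R(g)\big)\Big|
+\big|N_S-\alpha|S|\big| .
\]
Given $(I_i)_{i\in S}$, the $N_S$ points with $I_i=1$ are independent with law $Q$.
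By Proposition~\ref{prop:vc}, the supremum has conditional mean at most
$C\sqrt{\vc N_S}$. Jensen's inequality then yields
\begin{equation}\label{eq:mean}
\EE D(S)\le\frac{\kappa}{\sqrt{\alpha|S|}},\qquad\text{so that}\qquad
\EE F+\frac6k\le\frac{\kappa}{\sqrt{n_V\alpha}}+\frac{5\kappa+6}{\sqrt{n_T\alpha}} .
\end{equation}

\emph{Step 3: the tail of $F$.}
Let $\xi_i=Z_i$ if $I_i=1$, and otherwise let $\xi_i=o$, an extra point at which
every $f\in\mathcal F$ is set to $0$. Then $I_if(Z_i)=f(\xi_i)$, so $F$ is a
function of $\xi_1,\dots,\xi_n$, and $\PP(\xi_i\ne o)=\alpha$. Replacing $\xi_i$ by
$o$ changes $D(S)$ by at most $\un{i\in S}/(\alpha|S|)$. By \eqref{eq:bal}, it
therefore changes $F$ by at most $(1+2+3)/k$.

Put $x=\log(1/\delta)$. If $x\le k$, Proposition~\ref{prop:conc} with $b=6/k$ shows
that $F\le\EE F+12\sqrt{x/k}$ with probability at least $1-\delta$. The theorem
follows from \eqref{eq:F} and \eqref{eq:mean}, because $5\kappa+6\le M\sqrt{\vc}$.
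If $x>k$, it follows from \eqref{eq:one}.
\end{proof}

For $K$-fold CV we have $n_T\ge n_V=n/K$, which gives the following.

\begin{corollary}[$K$-fold]
Suppose that $K\ge2$ divides $n$. In the setting of Theorem~\ref{th:exp}, the
$K$-fold error satisfies, with probability at least $1-\delta$,
\[
|\Delta|\le2M\sqrt{\frac{\vc K}{n\alpha}}+12\sqrt{\frac{\log(1/\delta)}{n\alpha}} .
\]
\end{corollary}

\begin{discussion*}
Theorem~\ref{th:exp} implies \eqref{eq:old-exp} term by term. The failure
probability is $\delta$ instead of $15\delta$, the factor $20\sqrt2$ becomes $12$,
and the terms of order $1/(n_T\alpha)$ and $1/(n\alpha)$ are gone. The argument
uses no independence between splits, or between a trained predictor and its
validation set. This is why the threshold can be changed at little cost, as the
next result shows.
\end{discussion*}

\begin{proposition}[One threshold per subsample]\label{prop:fold}
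Suppose that $\alpha\min(n_V,n_T)\ge1$. In the definition \eqref{eq:emp} of
$\hR(g,S)$, take as threshold the $\lfloor\alpha|S|\rfloor$-th largest norm within
$S$, both for training and for validation. Then Theorem~\ref{th:exp} holds with
$20$ in place of $12$.
\end{proposition}

\begin{proof}
Inequalities \eqref{eq:one} and \eqref{eq:erm} remain true, and the latter gives
$|\R(g_j)-\R(\hat g)|\le2\hD(T_j)+2\hD(S_n)$. The argument for \eqref{eq:U},
applied within $S$, gives $\hD(S)\le2D(S)+2/(\alpha|S|)$. Hence
\[
|\Delta|\le F'+\frac{2}{n_V\alpha}+\frac{8}{n_T\alpha},\qquad
F'=2\av{D(V_j)}+4\av{D(T_j)}+4D(S_n).
\]
Apply Steps 2 and 3 to $F'$, with $b=10/k$, and use $8\kappa+8\le M\sqrt{\vc}$.
\end{proof}

\section{The polynomial bound in rare regions}\label{sec:pol}

We return to the common threshold of \eqref{eq:emp}. The next bound does not
involve $n_V$, so it remains informative for leave-$p$-out.

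\begin{theorem}[Mean error and polynomial bound]\label{th:pol}
Under Assumptions~\ref{as:erm}--\ref{as:cost},
\[
\EE\big|\RCV-\R(\hat g)\big|\le M\sqrt{\frac{\vc}{n_T\alpha}} .
\]
Consequently, for $\delta\in(0,1)$, we have
$|\Delta|\le M\delta^{-1}\sqrt{\vc/(n_T\alpha)}$ with probability at least
$1-\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:one} we may assume that $n_T\alpha\ge2$. Put
$\varepsilon=(\kappa+2)/\sqrt{n_T\alpha}$. From \eqref{eq:U}, \eqref{eq:hatD} and
\eqref{eq:mean} we get $\EE U\le\varepsilon$ and $\EE\av{\hD(T_j)}\le2\varepsilon$.
Lemma~\ref{lem:lower} gives $\Delta\ge-\hD(S_n)\ge-\av{\hD(T_j)}$, so that
\[
|\Delta|\le\Delta+2\av{\hD(T_j)} .
\]
Lemma~\ref{lem:upper} and the inequality $\R(\hat g)\ge\R^*$ give
\[
\EE\Delta\le2\,\EE\av{\hD(T_j)}+\EE U+\frac{2}{n_T\alpha}\le6\varepsilon .
\]
Thus $\EE|\Delta|\le10\varepsilon\le M\sqrt{\vc/(n_T\alpha)}$. The second claim is
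Markov's inequality.
\end{proof}

\begin{corollary}[Leave-$p$-out]
Let $1\le p<n$. In the setting of Theorem~\ref{th:pol}, the leave-$p$-out error
satisfies $|\Delta|\le M\delta^{-1}\sqrt{\vc/((n-p)\alpha)}$ with probability at
least $1-\delta$.
\end{corollary}

\begin{discussion*}
The tail bound of Theorem~\ref{th:pol} is smaller than the last term of
\eqref{eq:old-pol}, with the same $M$ as in Theorem~\ref{th:exp}. It therefore
implies \eqref{eq:old-pol}.

The original proof \citep[Lemma~C.5]{abps} uses the identity
\[
\EE\Big\langle\frac{1}{\alpha n_V}\sum_{i\in V_j}I_i\,c(g_j,Z_i)\Big\rangle
=\EE\av{\R(g_j)} .
\]
This would hold if $g_j$ were independent of the validation sample. However, $g_j$
depends on that sample through the threshold, and the identity can fail. Take
leave-one-out with $n=2$, $\alpha=1$ and $\|X\|$ uniform on $[0,1]$. Let $\G$
consist of two predictors with costs $\|x\|$ and $0$, and resolve ties in favour of
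the first. That predictor is chosen exactly when the held-out point has the larger
norm, so the two sides equal $1/3$ and $1/4$. Lemma~\ref{lem:upper} takes the place
of this identity.
\end{discussion*}

\section{Discussion}\label{sec:disc}

Assumption~\ref{as:vc} enters only through Proposition~\ref{prop:vc}, applied to
an ordinary independent sample from $Q$. Any class obeying that inequality can be
used instead, for example one with polynomial uniform covering numbers. The
inequality involves neither rare events nor splits nor tail probabilities. Its
Rademacher counterpart, from \citet{gine2001}, is quoted in the original proof as
well. It is the only source of an unspecified constant: any numerical value of $C$
makes all our bounds explicit.

The method does not go beyond bounded costs, which are needed for \eqref{eq:one},
for the change of threshold and for Step~3. Like the original results, ours show
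that CV is not much worse than the training error as an estimate of the risk. They
do not show that it is better.

\appendix

\section{Two generic tools}\label{app:tools}

The first tool is the classical VC inequality in expectation. It is Theorem~2.14.1
of \citet{vdvw} with envelope $1$, combined with the covering bound of their
Theorem~2.6.7.

\begin{proposition}\label{prop:vc}
There is a universal constant $C$ with the following property. Let $\mathcal H$ be
a pointwise measurable class of $[0,1]$-valued functions whose subgraphs have VC
dimension $\mathcal V\ge1$, and let $W_1,\dots,W_m$ be independent and identically
distributed. Then
\[
\EE\sup_{h\in\mathcal H}\Big|\sum_{i=1}^m\big(h(W_i)-\EE h(W_i)\big)\Big|
\le C\sqrt{\mathcal V m}.
\]
\end{proposition}

The second is a bounded differences inequality for variables that usually take a
default value.

\begin{proposition}\label{prop:conc}
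Let $\xi_1,\dots,\xi_n$ be independent, with $\PP(\xi_i\ne o)\le\alpha$ for a fixed
point $o$. Let $\phi$ be a bounded measurable function that changes by at most
$b>0$ when any one argument is replaced by $o$, and put
$F=\phi(\xi_1,\dots,\xi_n)$. For $0\le x\le n\alpha$,
\[
\PP\big(F>\EE F+2b\sqrt{n\alpha x}\big)\le e^{-x}.
\]
\end{proposition}

\begin{proof}
We may take $b=1$. Let $0\le\lambda\le1$, and suppose first that $n=1$. The variable
$H=\phi(\xi_1)-\phi(o)$ satisfies $|H|\le\un{\xi_1\ne o}$. Since $e^u\le1+u+u^2$
for $|u|\le1$,
\[
\EE e^{\lambda H}\le1+\lambda\EE H+\alpha\lambda^2
\le e^{\lambda\EE H+\alpha\lambda^2},
\qquad\text{that is,}\qquad
\EE e^{\lambda F}\le e^{\lambda\EE F+\alpha\lambda^2}.
\]
For general $n$, apply this to $\xi_n$ with the other arguments fixed. The function
obtained from $\phi$ by averaging over $\xi_n$ satisfies the same hypothesis in
$n-1$ variables. By induction,
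$\EE e^{\lambda(F-\EE F)}\le e^{n\alpha\lambda^2}$. Markov's inequality with
$\lambda=\sqrt{x/(n\alpha)}$ gives the claim.
\end{proof}

\section{Intermediate results for Theorem~\ref{th:pol}}\label{app:lemmas}

The first lemma and its proof go back to \citet{kearns1999}; see also
\citet{cornec2010} and \citet[Lemma~C.4]{abps}.

\begin{lemma}\label{lem:lower}
We have $\RCV\ge\hR(\hat g,S_n)$.
\end{lemma}

\begin{proof}
By Assumption~\ref{as:erm}, $\hR(g_j,S_n)\ge\hR(\hat g,S_n)$ and
$\hR(g_j,T_j)\le\hR(\hat g,T_j)$. Since
$n\hR(\cdot,S_n)=n_V\hR(\cdot,V_j)+n_T\hR(\cdot,T_j)$, it follows that
$\hR(g_j,V_j)\ge\hR(\hat g,V_j)$. Average over $j$ and use \eqref{eq:bal}.
\end{proof}

The second lemma restores independence by leaving the validation point out of the
threshold.

\begin{lemma}\label{lem:upper}
If $k\ge2$, then
$\displaystyle\EE\RCV\le\R^*+2\,\EE\av{\hD(T_j)}+\EE U+\frac{2}{n_T\alpha}$.
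\end{lemma}

\begin{proof}
Put $m=\lfloor k\rfloor$, and fix $j$ and $i\in V_j$. Let $\tau_i$ be the $(m-1)$-th
largest of the norms $\|X_l\|$, $l\ne i$. Let $h_{ij}$ be the predictor trained on
$T_j$ with threshold $\tau_i$. By Remark~\ref{rem:conv}(b), $h_{ij}$ is independent
of $Z_i$.

If $\hI_i=1$, then $\tau_i=\|X_{(m)}\|$ and $h_{ij}=g_j$. If $\hI_i=0$, then
$\tau_i=\|X_{(m-1)}\|$, which removes at most one term from the sum defining
$\hR(\cdot,T_j)$. In both cases $h_{ij}$ minimizes a criterion that is uniformly
within $\hD(T_j)+1/(n_T\alpha)$ of $\R$. Hence
\begin{equation}\label{eq:h}
\R(h_{ij})\le\R^*+2\hD(T_j)+\frac{2}{n_T\alpha}.
\end{equation}
Moreover
$\hI_i\,c(g_j,Z_i)=\hI_i\,c(h_{ij},Z_i)\le I_i\,c(h_{ij},Z_i)+|\hI_i-I_i|$, so by
independence
\[
\EE\big[\hI_i\,c(g_j,Z_i)\big]\le\alpha\,\EE\R(h_{ij})+\EE|\hI_i-I_i| .
\]
Insert \eqref{eq:h}, sum over $i\in V_j$, divide by $\alpha n_V$ and average over
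$j$. By \eqref{eq:bal}, the last terms add up to $\EE U$.
\end{proof}

\end{document}
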